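\documentclass[conference]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\head}[1]{\par\vspace{1ex}\noindent\textbf{#1}.\ }
\newcommand{\pf}{\par\vspace{1ex}\noindent\textit{Proof}:\ }

\begin{document}

\title{Trimness, Properness and Minimality \\ of Linear Codes on Trees: A One-Lemma Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Forney and Gluesing-Luerssen: on a finite tree, the minimal linear realizations of a code are those whose constraints are all trim and proper, and their state spaces are determined by the code.

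The realization is built outward from one edge. Adding a constraint on one side of that edge can only shrink the projection, and enlarge the cross-section, on the other side. A trim constraint preserves the projection, and a proper one preserves the cross-section. This observation yields both the lower bound on state space dimensions and its attainment. It also bounds the excess dimension of a state space in terms of local defects.
\end{abstract}

\section{Introduction}

On a cycle-free graph, a linear code has an essentially unique minimal realization \cite{F01,K09}. Forney and Gluesing-Luerssen \cite[Theorem~3]{FGL12} showed that minimality can be tested one constraint at a time: it suffices to check trimness and properness. For conventional trellises this was already known; see \cite{V98}.

Their proof, sketched in \cite{FGL12} and completed in \cite{FGL13}, studies which pasts lead to which states. It shows recursively that every state has a past, and that every past determines its state. It then identifies the pasts of each state with a coset, and uses a coset decomposition of the code to deduce minimality. The simplest proof that we know of is Forney's improved derivation \cite{F14}. It extends trimness and properness from constraints to fragments of a realization, and then identifies the state space of a trim and proper leaf fragment by means of the fundamental theorem of subdirect products.

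Both proofs first establish properties of the two halves of the tree, and then relate the halves to the code. In this note we follow a single integer while the tree is assembled. It starts as the dimension of the state space, and ends as the dimension prescribed by the code. One lemma, whose proof consists of two equivalences, shows that it never increases, and that trim and proper constraints leave it unchanged. No relation between pasts and states has to be analyzed, and the lower bound needs no argument of its own. The only result that we assume is the rank--nullity formula.

\section{Notation and terminology}

We follow the conventions of \cite{FGL12}. All alphabets are finite-dimensional vector spaces over a field $\F$, and all codes are linear. An empty product of alphabets is the zero space.

A (normal) \emph{realization} on a finite connected graph has a \emph{state space} $\SSS_j$ on each edge $j$, and finitely many \emph{symbol variables}, possibly none, at each vertex $i$. The \emph{constraint code} $\CC_i$ is a subspace of the product of the symbol alphabets and state spaces at $i$. A \emph{trajectory} assigns values to all symbols and states so that every constraint is satisfied. The symbol parts of the trajectories form the realized code $\CC$.

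A realization is \emph{minimal} if $\CC$ cannot be realized on the same graph, with the symbols in the same places, so that some state space has smaller dimension and none has larger dimension.

In a tree, each edge $j$ has two sides. We call either one its \emph{past} $\PP_j$, and the other its \emph{future} $\cF_j$. In subscripts, $\PP_j$ and $\cF_j$ stand for the products of the symbol alphabets on these sides.

For a code $\DD\subseteq X\times Y$, the \emph{projection} and the \emph{cross-section} on $X$ are
\begin{align*}
\DD_{|X}&=\{x : (x,y)\in\DD \text{ for some } y\},\\
\DD_{:X}&=\{x : (x,0)\in\DD\}.
\end{align*}
We call $\DD$ \emph{trim at} $X$ if $\DD_{|X}=X$, and \emph{proper at} $X$ if $\DD_{:X}=\{0\}$. A constraint code is \emph{trim}, or \emph{proper}, if it is so at each of its state spaces.

The \emph{connectivity} of $\DD$ between $X$ and $Y$ is
\[
\lambda(\DD)=\dim\DD_{|X}-\dim\DD_{:X}.
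\]
The projection $\DD\to X$ has kernel $\{0\}\times\DD_{:Y}$, so
\begin{equation}\label{sym}
\lambda(\DD)=\dim\DD-\dim\DD_{:X}-\dim\DD_{:Y}.
\end{equation}
Hence $\lambda(\DD)$ may be computed on either side.

\section{Trimness, properness and minimality}

When a constraint is attached on one side of a code, we compute the connectivity on the other.

\head{Lemma 1 (attaching a constraint)}
Given codes $\DD\subseteq X\times(Y\times\SSS)$ and $\EE\subseteq\SSS\times Z$, let $\DD'\subseteq X\times(Y\times Z)$ consist of all $(x,y,z)$ such that $(x,y,s)\in\DD$ and $(s,z)\in\EE$ for some $s$. Then the connectivities between $X$ and the remaining variables satisfy
\[
\lambda(\DD')\le\lambda(\DD),
\]
with equality if $\EE$ is trim and proper at $\SSS$.

\pf By definition,
\begin{align}
x\in\DD'_{|X}&\Leftrightarrow (x,y,s)\in\DD \text{ for some } y\in Y,\ s\in\EE_{|\SSS},\label{proj}\\
x\in\DD'_{:X}&\Leftrightarrow (x,0,s)\in\DD \text{ for some } s\in\EE_{:\SSS}.\label{cross}
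\end{align}
Thus $\DD'_{|X}\subseteq\DD_{|X}$, with equality if $\EE_{|\SSS}=\SSS$; and $\DD'_{:X}\supseteq\DD_{:X}$, with equality if $\EE_{:\SSS}=\{0\}$. \qed
\vspace{1ex}

We can now prove \cite[Theorem~3]{FGL12} in full.

\head{Theorem 1 (Forney and Gluesing-Luerssen)}
Let a linear code $\CC$ be realized on a finite tree. Then each of these statements implies the other two:
\begin{enumerate}
\item This realization of $\CC$ is minimal.
\item All constraint codes $\CC_i$ are trim and proper.
\item $\SSS_j\cong\CC_{|\PP_j}/\CC_{:\PP_j}$ for all edges $j$.
\end{enumerate}

\pf Fix an edge $j$, and put $\lambda_j=\dim(\CC_{|\PP_j}/\CC_{:\PP_j})$. In the middle of this edge insert a vertex $0$ with the equality constraint
\[
\DD_0=\{(s,s):s\in\SSS_j\},
\]
which does not change $\CC$. Number the other vertices $1,\dots,n$ in order of nondecreasing distance from $0$. Let $\DD_m$ be the code realized by the constraints at $0,\dots,m$, where the states on edges leaving this subtree are regarded as symbols. Thus $\DD_n=\CC$. We measure connectivity between the variables on the two sides of vertex $0$.

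Since the graph is a tree, each vertex $m\ge1$ is joined to the earlier vertices by exactly one edge. So $\DD_m$ arises from $\DD_{m-1}$ as in Lemma~1, with $\EE=\CC_m$, and with $X$ comprising the variables on the side that does not contain $m$. By (\ref{sym}), it does not matter which side this is. Therefore
\begin{equation}\label{chain}
\dim\SSS_j=\lambda(\DD_0)\ge\lambda(\DD_1)\ge\dots\ge\lambda(\DD_n)=\lambda_j.
\end{equation}

\noindent
($2\Rightarrow3$) By Lemma~1, equality holds throughout (\ref{chain}), and vector spaces of equal dimension are isomorphic.

\noindent
($3\Rightarrow1$) By (\ref{chain}), every realization of $\CC$ on this tree has state dimension at least $\lambda_j$ on each edge $j$.

\noindent
($1\Rightarrow2$) Suppose that $\CC_i$ fails to be trim or fails to be proper at $\SSS_j$. Put $U=(\CC_i)_{|\SSS_j}$ and $V=(\CC_i)_{:\SSS_j}$, so that $\dim(U/V)<\dim\SSS_j$. Replace $\SSS_j$ by $U/V$. In the constraints $\CC_i$ and $\CC_{i'}$ at the ends of $j$, keep only the words whose state $s$ on $j$ lies in $U$, and replace $s$ by $s+V$.

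Every old trajectory has $s\in U$, and so gives a new one with the same symbols. Conversely, in a new trajectory the words at $i$ and $i'$ come from words $(s,z)\in\CC_i$ and $(s',z')\in\CC_{i'}$ with $s'-s\in V$. Then
\[
(s',z)=(s,z)+(s'-s,0)\in\CC_i,
\]
so placing $s'$ on $j$ gives an old trajectory with the same symbols. The code is thus unchanged, and the original realization is not minimal. \qed
\vspace{1ex}

The step ($1\Rightarrow2$) is not new: it is the trimming and merging of \cite[Theorem~2]{FGL12}, carried out together. The inequality $\dim\SSS_j\ge\lambda_j$ is the familiar cut-set bound \cite{WLK95,F01}.

The ingredients of Lemma~1 also have precedents. The quantity $\lambda$ is the connectivity function of matroid theory. Over a finite field it is the mutual information, to base $|\F|$, between the two parts of a uniformly random codeword, and the inequality in the lemma is a linear analogue of the data processing inequality. The symmetry (\ref{sym}) is the dimension count behind the subdirect product theorem used in \cite{F14}. The passage from $\DD$ to $\DD'$ is Narayanan's matched composition, for which minimal decompositions into two parts are studied in \cite{N16,N23}.

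The closest relative of the equality case is the fact, used in \cite{F14}, that connecting trim and proper fragments along an edge preserves these properties. That corresponds to taking $X$ to be a state space, with $\DD_{|X}=X$ and $\DD_{:X}=\{0\}$. The simplification comes from allowing $X$ to be the entire opposite side, with arbitrary projection and cross-section, and from starting with the bare edge. The same step then also identifies the state space and proves the cut-set bound.

An analogue of Theorem~1 for tree tensor networks appears in \cite{JSV25}. Its proof, like that of \cite{FGL12}, propagates a local property by induction on depth.

\section{Extensions}

Nothing in this section is needed for Theorem~1.

\subsection{Nonminimal realizations}

The chain (\ref{chain}) also shows how far a state space can be from minimal. Fix an edge $j$ and number the vertices as above, so that $1$ and $2$ are the ends of $j$. If $\SSS$ is the state space that joins vertex $m$ to the earlier vertices, define the \emph{defect} of $\CC_m$ toward $j$ as
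\[
\delta_m=\bigl(\dim\SSS-\dim(\CC_m)_{|\SSS}\bigr)+\dim(\CC_m)_{:\SSS}.
\]
It is zero exactly when $\CC_m$ is trim and proper at $\SSS$.

\head{Theorem 2}
In every linear realization on a finite tree,
\[
\max(\delta_1,\delta_2)\le\dim\SSS_j-\lambda_j\le\delta_1+\dots+\delta_n.
\]

\pf In Lemma~1, put $U=\EE_{|\SSS}$ and $V=\EE_{:\SSS}$. By (\ref{proj}), $\DD'_{|X}$ is the projection of $\{(x,y,s)\in\DD:s\in U\}$, which has codimension at most $\dim\SSS-\dim U$ in $\DD$. By (\ref{cross}), $\DD'_{:X}$ is the projection of $W=\{(x,0,s)\in\DD:s\in V\}$, while $\DD_{:X}$ is the projection of the subspace $s=0$, which has codimension at most $\dim V$ in $W$. Taking images does not increase codimension. Hence step $m$ of (\ref{chain}) loses at most $\delta_m$, which gives the upper bound.

When $\DD=\DD_0$, (\ref{proj}) and (\ref{cross}) give $\DD'_{|X}=U$ and $\DD'_{:X}=V$, so the first step loses exactly $\delta_1$. Either end of $j$ may be taken first, which gives the lower bound. \qed

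\head{Example 1}
Take a path with vertices $1,2,3$, binary symbols $a_1,a_2,a_3$, and binary states $s$ and $t$. Let $j$ be the edge carrying $s$, and let $\CC_1$ and $\CC_2$ impose $a_1=s$ and $s+a_2+t=0$. Then $\DD_2$ is given by $a_1+a_2+t=0$, and has connectivity $1$.

If $\CC_3$ imposes $t=a_3$, then all defects vanish and $\lambda_j=1$. If instead $\CC_3=\F_2^2$, which is not proper, then attaching it enlarges the cross-section on $a_1$ to $\F_2$, and $\lambda_j=0$. In this case $\SSS_j$ exceeds its minimal dimension by $\delta_3=1$, although both constraints that involve it are trim and proper. \qed

\subsection{Group realizations}

In \cite{FGL13,F14}, the theorem is also stated for finite abelian groups, with state spaces compared by their orders. The proof above covers this case after one change.

For a subgroup $\DD\subseteq X\times Y$, the surjection $\DD\to\DD_{|X}/\DD_{:X}$ has as its kernel the pairs $(x,y)\in\DD$ with $(x,0)\in\DD$, namely $\DD_{:X}\times\DD_{:Y}$. Thus (\ref{sym}) may be replaced by the standard isomorphisms (Goursat's lemma)
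\[
\DD_{|X}/\DD_{:X}\cong\DD/(\DD_{:X}\times\DD_{:Y})\cong\DD_{|Y}/\DD_{:Y}.
\]
This quotient is $\SSS_j$ for $\DD_0$, and $\CC_{|\PP_j}/\CC_{:\PP_j}$ for $\DD_n$. By (\ref{proj}) and (\ref{cross}), attaching a constraint never increases its order, and attaching a trim and proper constraint preserves it up to isomorphism. The three implications follow as before.

\subsection{Graphs with cycles}

The construction of (\ref{chain}) requires that $j$ separate the graph, and that each new vertex be attached by a single edge. On a graph with a cycle these requirements fail, and so does the theorem, as \cite[Example~1]{FGL12} shows. On a triangle, the binary constraints $s_i+a_i+s_{i+1}=0$, with indices modulo $3$, are trim and proper and realize the even-weight code of length $3$. The same code is realized when one of the three state spaces is restricted to $\{0\}$.

\begin{thebibliography}{10}

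\bibitem{F01}
G.~D. Forney, Jr., ``Codes on graphs: Normal realizations,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~520--548, 2001.

\bibitem{F14}
G.~D. Forney, Jr., ``Codes on graphs: Fundamentals,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1306.6264.

\bibitem{FGL12}
G.~D. Forney, Jr. and H.~Gluesing-Luerssen, ``Observability, controllability and local reducibility of linear codes on graphs,'' arXiv:1202.0534, 2012.

\bibitem{FGL13}
G.~D. Forney, Jr. and H.~Gluesing-Luerssen, ``Codes on graphs: Observability, controllability and local reducibility,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, pp.~223--237, 2013; arXiv:1203.3115.

\bibitem{JSV25}
J.~Jovcheva, T.~Seynnaeve and N.~Vannieuwenhoven, ``Minimality of tree tensor network ranks,'' arXiv:2509.09463, 2025.

\bibitem{K09}
N.~Kashyap, ``On minimal tree realizations of linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0711.1383.

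\bibitem{N16}
H.~Narayanan, ``Implicit linear algebra and its applications,'' arXiv:1609.07991, 2016.

\bibitem{N23}
H.~Narayanan, ``On composition and decomposition operations for vector spaces, graphs and matroids,'' arXiv:2305.16354, 2023.

\bibitem{V98}
A.~Vardy, ``Trellis structure of codes,'' in \emph{Handbook of Coding Theory}, V.~Pless and W.~C. Huffman, Eds. Amsterdam: Elsevier, 1998.

\bibitem{WLK95}
N.~Wiberg, H.-A. Loeliger and R.~K\"otter, ``Codes and iterative decoding on general graphs,'' \emph{Eur. Trans. Telecomm.}, vol.~6, pp.~513--525, 1995.

\end{thebibliography}

\end{document}
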